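\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ccf}{C_{\mathrm{c}}^{\infty}}
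\newcommand{\wf}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\title{Hadamard states in static external potentials\\ from the spectral theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wrochna's theorem that the ground state of the Dirac field in an arbitrary smooth, static external potential is a Hadamard state. A single inequality, derived from the spectral theorem and applied to localized plane waves, shows that the localized Fourier transform of the two-point function decays rapidly off the positive mass shell. Nothing is needed from microlocal analysis except the notion of the wave front set. The same inequality settles the Klein-Gordon case, overcritical potentials included. We also prove the general spectral criterion for bi-parametrices by a direct computation.
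\end{abstract}

\section{Introduction}

A quantum field coupled to a classical electromagnetic potential has in general no Poincar\'e symmetry, and so no vacuum. Two substitutes are in use. If the potential is static, one cuts the spectrum of the one-particle Hamiltonian $h$ at zero and obtains the \emph{ground state}. On general backgrounds one only prescribes the singularities of the two-point function. This is the \emph{Hadamard condition}, which M.J.~Radzikowski \cite{Rad} expressed in terms of the wave front set.

On stationary space-times, ground states were shown to be Hadamard by H.~Sahlmann and R.~Verch \cite{SV}. P.~Marecki \cite{Mar} conjectured the same for the Dirac field in static external potentials. M.~Wrochna \cite{Wro} proved this for all smooth potentials, with no condition at infinity. He also treated the Klein-Gordon field, including overcritical potentials, for which there is no ground state. Here we ask: \emph{How much analysis do these results require?}

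The proof in \cite{Wro} has two steps. The support of the Fourier transform in time confines the wave front set to a closed half-space, by \cite[Lemma 8.1.7]{Hor}. The boundary of that half-space is then removed by microlocal elliptic regularity \cite[Theorem 8.3.1]{Hor}. The same two steps appear, for scalar fields, in the work of A.~Strohmaier, R.~Verch and M.~Wollenberg \cite{SVW} and of C.J.~Fewster and R.~Verch \cite{FV}. Another route to Hadamard states uses pseudo-differential calculus and uniform bounds at infinity \cite{GW,GS}.

We replace both steps by one estimate. Let $u$ be a test function and $\omega=(1+|\bk|^2)^{1/2}$. By the Leibniz rule, each application of $h^2-\omega^2$ to $\e^{\ii\bk\cdot\bx}u$ costs one power of $\omega$ instead of two. On the positive part of the spectrum, the inequality $|\lambda-\omega|\leq\omega^{-1}|\lambda^2-\omega^2|$ converts this into concentration at $\lambda=\omega$, and the Hadamard condition can be read off. This gives the following simplifications.
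\begin{itemize}
\item In the Dirac case, the spectral theorem and the Leibniz rule take the place of the two theorems of L.~H\"ormander. Zero frequency needs no separate treatment.
\item In the Klein-Gordon case, we need only the spectral projections that define the states. The smooth functional calculus in Krein spaces drops out of the proof, and so does its comparison with the dynamics by contour integration \cite[Proposition 4.16]{Wro}.
\end{itemize}

The results reproved here are Wrochna's, and we use none of the lemmas of \cite{Wro}. Several ingredients of our argument are old. Conjugating by a plane wave is the computation behind Weyl sequences and behind H\"ormander's proof of his Theorem 8.3.1. Estimating a two-point function by one-particle norms comes from \cite{SVW}, and a spectral estimate of such norms on an open half-space of frequencies appears in \cite{FV}. The final set-theoretic step, Lemma \ref{lem:reduce}(2), is the one used in \cite{Wro}.

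In Section \ref{sec:static} we state the Hadamard condition and prove the basic estimate (\emph{Theorem \ref{thm:shell}}). We then prove the general criterion of \cite[Theorem 2.8]{Wro} (\emph{Theorem \ref{thm:param}}), which the later sections do not need. Section \ref{sec:dirac} contains the main result, on the Dirac ground state (\emph{Theorem \ref{thm:dirac}}). Section \ref{sec:kg} treats the Klein-Gordon field (\emph{Theorem \ref{thm:kg}}), and Section \ref{sec:outlook} collects some comments. Appendix \ref{app} recalls the definition of the wave front set.

\subsection{Notations}

The number of space dimensions is $d\geq1$. Points of $\R^{1+2d}$ are written $(t,\bx,\bx')$, and the dual variable is $\zeta=(\xi,\bk,\bk')$. We put $\bra\zeta\ket=(1+|\zeta|^2)^{1/2}$ and
\[
\omega=\bra\bk\ket,\qquad \omega'=\bra\bk'\ket,\qquad
u_{\bk}(\bx)=\e^{\ii\bk\cdot\bx}u(\bx),\qquad
\hat f(s)=\int f(t)\e^{-\ii st}\,\dd t .
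\]
For a matrix-valued distribution $U$ on $\R^{1+2d}$ and a test function $a$, the \emph{localized Fourier transform} is
\[
F_a(\zeta)=\bra U,e_\zeta a\ket,\qquad e_\zeta=\e^{-\ii(\xi t+\bk\cdot\bx+\bk'\cdot\bx')}.
\]
A \emph{product test function} is one of the form $a=f\otimes\bar u\otimes v$, with $f\in\ccf(\R)$ and $u,v\in\ccf(\R^d,\C^r)$. The \emph{kernel} of a family of operators $U(t)$ is the distribution given, through the Schwartz kernel theorem, by $\bra U,f\otimes\bar u\otimes v\ket=\int f(t)(u|U(t)v)\,\dd t$.

Inner products are antilinear in the first argument. The letter $N$ denotes a non-negative integer. Constants may depend on $N$ and on the test functions, but never on $\zeta$.

\section{Hadamard condition in the static case}\label{sec:static}

\subsection{Causal propagator}\label{ss:causal}

Let $D$ be a hyperbolic differential operator on Minkowski space with smooth coefficients that do not depend on time. Its \emph{causal propagator} is the retarded minus the advanced fundamental solution. It has the form $S(t-t',\bx,\bx')$, where $S$ is a distribution on $\R^{1+2d}$.

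In Sections \ref{sec:dirac} and \ref{sec:kg} we have $D=\ii\partial_t+h_{(\bx)}$, with a spatial differential operator $h_{(\bx)}$. In both cases each Cauchy datum $\vartheta\in\ccf$ has a unique smooth solution $\psi(t)$, which propagates with at most unit speed \cite{Dim,BGP}. By Duhamel's formula, $S$ is the kernel of $\vartheta\mapsto-\ii\psi(t)$. If an extension $h$ of $h_{(\bx)}$ generates a strongly continuous group, then $s\mapsto\e^{\ii(t-s)h}\psi(s)$ has zero derivative. Thus $S$ is the kernel of $-\ii\e^{\ii th}$.

We consider the following sets of points $(t,\bx,\bx';\xi,\bk,\bk')$:
\[
K^\pm=\{\pm\xi>0\},\qquad \cN^\pm=\{\pm\xi=|\bk|=|\bk'|>0\}\subset K^\pm .
\]

\begin{definition}[{\cite[Definition 2.6]{Wro}}]
A distribution $S_+$ on $\R^{1+2d}$ satisfies the \emph{Hadamard condition} if $\wf(S_+)=\wf(S)\cap K^+$.
\end{definition}

Constant invertible matrix factors in $S$ or $S_+$, which vary between conventions, do not affect this condition.

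\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(1)] Let $U$ be a distribution. Suppose that for each product test function $a$ there is an $M$ such that, for all $N$,
\begin{equation}\label{eq:decay}
\big(|\xi\mp\omega|^N+|\xi\mp\omega'|^N\big)\,|F_a(\zeta)|\leq C\bra\zeta\ket^M .
\end{equation}
Then $\wf(U)\subset\cN^\pm$.
\item[(2)] If $S-S_+-S_-$ is smooth and $\wf(S_\pm)\subset K^\pm$, then $S_+$ satisfies the Hadamard condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta_0\neq0$ violate $\pm\xi=|\bk|=|\bk'|$. By homogeneity, $\big|\xi\mp|\bk|\big|+\big|\xi\mp|\bk'|\big|\geq c|\zeta|$ on a conic neighbourhood of $\zeta_0$, with $c>0$. Since $0\leq\omega-|\bk|\leq1$, and likewise for $\omega'$, (\ref{eq:decay}) gives rapid decay there.

(2) Intersect $\wf(S)\subset\wf(S_+)\cup\wf(S_-)$ and $\wf(S_+)\subset\wf(S)\cup\wf(S_-)$ with $K^+$.
\end{proof}

\subsection{Plane waves and the mass shell}

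\begin{theorem}\label{thm:shell}
Let $h$ be a self-adjoint operator in a Hilbert space $\cH$, with $\pm h\geq0$. Let $\iota:\ccf(\R^d,\C^r)\to\cH$ be continuous and linear, with values in $\bigcap_n\cD(h^n)$. Assume there is an $M\geq0$ such that, for all $u$ and $N$,
\begin{equation}\label{eq:quasi}
\|(h^2-\omega^2)^N\iota u_{\bk}\|\leq C\omega^{N+M}.
\end{equation}
Then the distribution defined by $\bra U,f\otimes\bar u\otimes v\ket=\int f(t)(\iota u|\e^{\ii th}\iota v)\,\dd t$ satisfies $\wf(U)\subset\cN^\pm$.
\end{theorem}

The proof rests on the following inequality.

\begin{lemma}\label{lem:key}
Let $h\geq0$ be self-adjoint and $g\in\cS(\R)$. For all $\xi\in\R$, $\omega>0$ and $w\in\cD(h^{2N})$,
\[
|\xi-\omega|^N\,\|g(\xi-h)w\|\leq C_N\big(\|w\|+\omega^{-N}\|(h^2-\omega^2)^Nw\|\big),
\]
where $C_N=2^N\sup_s(1+|s|^N)|g(s)|$.
\end{lemma}

\begin{proof}
For $\lambda\geq0$,
\begin{equation}\label{eq:triangle}
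|\xi-\omega|\leq|\xi-\lambda|+\frac{|\lambda^2-\omega^2|}{\lambda+\omega}\leq|\xi-\lambda|+\frac{|\lambda^2-\omega^2|}{\omega}.
\end{equation}
Hence $|\xi-\omega|^N|g(\xi-\lambda)|\leq C_N(1+\omega^{-N}|\lambda^2-\omega^2|^N)$. Take $L^2$ norms with respect to the spectral measure of $h$ in the vector $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
Reflecting $t$ if necessary, we assume $h\geq0$. For $a=f\otimes\bar u\otimes v$,
\[
F_a(\zeta)=\big(\iota u_{\bk}\,\big|\,\hat f(\xi-h)\,\iota v_{-\bk'}\big).
\]
The Cauchy--Schwarz inequality, Lemma \ref{lem:key} with $g=\hat f$, and (\ref{eq:quasi}) give $|\xi-\omega'|^N|F_a(\zeta)|\leq C(\omega\omega')^M$. Moving $\hat f(\xi-h)$ to the first factor gives the same bound for $|\xi-\omega|^N|F_a(\zeta)|$. Now apply Lemma \ref{lem:reduce}(1).
\end{proof}

\subsection{Bi-parametrices}\label{ss:param}

The criterion of \cite{Wro} also covers distributions that do not come from a Hilbert space and that solve the equation only modulo smooth functions. We prove it here for completeness. As in \cite{Wro} there are two terms to estimate, but each takes only a direct computation.

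An operator is \emph{normally hyperbolic} if, up to sign, it equals $\partial_t^2-\Delta$ plus terms of lower order with smooth matrix coefficients. The operator $D$ is \emph{prenormally hyperbolic} if $DD'$ and $D'D$ are normally hyperbolic for some differential operator $D'$. A distribution $U$ is a \emph{bi-parametrix} if $U(t-t',\bx,\bx')$ is mapped to a smooth function by $D$ in the unprimed variables and by its transpose in the primed ones. Applying $D'$ or its transpose, we see that $PU$ and $P'U$ are then smooth, for some $P$ normally hyperbolic in $(t,\bx)$ and some $P'$ normally hyperbolic in $(t,\bx')$. This is all we use.

We call $U$ \emph{tempered in time} if $U\in\cS'(\R)\hat\otimes\cD'(\R^{2d})$. For $\chi$ supported in a fixed compact set we then have $|\bra U,g\otimes\chi\ket|\leq p(g)\|\chi\|_{C^M}$, for some $M$ and some Schwartz seminorm $p$. The same holds for $\cF_0U$, the Fourier transform of $U$ in $t$.

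\begin{theorem}\label{thm:param}
Let $D$ be prenormally hyperbolic with time-independent coefficients. Let $S_\pm$ be bi-parametrices, tempered in time, such that $S-S_+-S_-$ is smooth and
\[
\supp\cF_0S_+\subset[\alpha,\infty)\times\R^{2d},\qquad
\supp\cF_0S_-\subset(-\infty,\beta]\times\R^{2d}
\]
for some $\alpha,\beta\in\R$. Then $S_+$ satisfies the Hadamard condition.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reduce} and the symmetries $t\mapsto-t$ and $\bx\leftrightarrow\bx'$, it suffices to show for $U=S_+$ that $|\xi-\omega|^NF_a=O(\bra\zeta\ket^M)$, with $M$ independent of $N$. Taking $\lambda=|\xi|$ in (\ref{eq:triangle}), we may prove this separately with $|\xi|-\omega$ and with $|\xi|-\xi$ in place of $|\xi-\omega|$.

Moving $P$ onto the test function $e_\zeta a$ gives, for any $a$,
\[
(\xi^2-\omega^2)F_a=F_{R_0a}+\xi F_{R_1a}+\sum_{j=1}^dk_jF_{R_{1+j}a}-\bra PU,e_\zeta a\ket ,
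\]
where the $R_j$ are differential operators independent of $\zeta$. The last term decays rapidly because $PU$ is smooth. After division by $|\xi|+\omega$, the left side is $(|\xi|-\omega)F_a$ and all coefficients on the right are bounded. For all $a$ supported in a fixed compact set we have $F_a=O(\bra\zeta\ket^M)$, where $M$ is the order of $U$ near that set. Induction on $N$ gives $(|\xi|-\omega)^NF_a=O(\bra\zeta\ket^M)$.

The factor $|\xi|-\xi$ matters only for $\xi<0$. Take $\theta\in C^\infty(\R)$ supported in $[\alpha-1,\infty)$ and equal to $1$ near $[\alpha,\infty)$. For $a=f\otimes\chi$,
\[
2\pi F_a(\zeta)=\big\bra\cF_0U,\ \theta(\lambda)\hat f(\xi-\lambda)\otimes\e^{-\ii(\bk\cdot\bx+\bk'\cdot\bx')}\chi\big\ket .
\]
On $\supp\theta$ we have $|\xi|+|\lambda|\leq|\xi-\lambda|+2|\alpha-1|$. So every Schwartz seminorm of $\theta\,\hat f(\xi-\cdot)$ decays rapidly as $\xi\to-\infty$. The other factor has $C^M$ norm $O(\bra\zeta\ket^M)$. Hence $(|\xi|-\xi)^NF_a=O(\bra\zeta\ket^M)$, with the $M$ provided by temperedness.
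\end{proof}

\section{Spin-1/2 case}\label{sec:dirac}

\subsection{Dirac Hamiltonian}

Let $A_j,V,m\in C^\infty(\R^d,\R)$ be arbitrary. Let $\alpha^1,\dots,\alpha^d,\beta$ be anticommuting hermitian $r\times r$ matrices with square $1$. The Dirac operator is $D=\ii\partial_t+h_{(\bx)}$, where
\[
h_{(\bx)}=-\ii\sum_{j=1}^d\alpha^j(\partial_j-\ii A_j)-V-m\beta .
\]
By a theorem of P.~Chernoff \cite{Che}, $h_{(\bx)}$ is essentially self-adjoint on $\ccf(\R^d,\C^r)$ in $L^2(\R^d,\C^r)$. Its closure is denoted $h$.

\subsection{Positive and negative frequency solutions}

Put $\one_+=\one_{[0,\infty)}$ and $\one_-=\one_{(-\infty,0)}$, and let $S_\pm$ be the kernel of $-\ii\e^{\ii th}\one_\pm(h)$. Then $S=S_++S_-$. Both terms are bi-solutions, since $\one_\pm(h)$ commutes with $h$. The two-point function of the ground state is $\ii S_+$. It is of positive type, because for $\phi\in\ccf(\R^{1+d},\C^r)$
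\[
\iint\big(\phi(t)\big|\e^{\ii(t-t')h}\one_+(h)\phi(t')\big)\,\dd t\,\dd t'=\Big\|\one_+(h)\int\e^{-\ii th}\phi(t)\,\dd t\Big\|^2 .
\]

\begin{theorem}\label{thm:dirac}
We have $\wf(S_\pm)\subset\cN^\pm$, and $S_+$ satisfies the Hadamard condition.
\end{theorem}

\begin{proof}
Conjugation by $\e^{\ii\bk\cdot\bx}$ turns $h_{(\bx)}$ into $\alpha\cdot\bk+h_{(\bx)}$, and $(\alpha\cdot\bk)^2=\omega^2-1$. Therefore
\[
(h^2-\omega^2)^Nu_{\bk}=\e^{\ii\bk\cdot\bx}Q_{\bk}^Nu,\qquad
Q_{\bk}=\sum_{j=1}^dk_j\big(\alpha^jh_{(\bx)}+h_{(\bx)}\alpha^j\big)+h_{(\bx)}^2-1 .
\]
Here $Q_{\bk}^Nu$ is a polynomial in $\bk$ of degree at most $N$ whose coefficients are test functions. So its norm is at most $C\omega^N$. Theorem \ref{thm:shell} applies with $\iota=\one_\pm(h)$, $\cH=\Ran\one_\pm(h)$ and $M=0$, and gives $\wf(S_\pm)\subset\cN^\pm$. Lemma \ref{lem:reduce}(2) completes the proof.
\end{proof}

This is Marecki's conjecture, in the generality of \cite[Corollary 3.4]{Wro}.

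\section{Spin-0 case}\label{sec:kg}

\subsection{Klein-Gordon Hamiltonian}

Let $A_j,V,m\in C^\infty(\R^d,\R)$ and $\epsilon_{(\bx)}^2=-\sum_j(\partial_j-\ii A_j)^2+m^2$. For the pair $(\phi,-(\ii\partial_t+V)\phi)$, the equation $(\partial_t-\ii V)^2\phi+\epsilon_{(\bx)}^2\phi=0$ becomes the system with operator $D=\ii\partial_t+b_{(\bx)}$. Here and below,
\[
b_{(\bx)}=\begin{pmatrix}V&1\\ \epsilon_{(\bx)}^2&V\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Our hypotheses are those of \cite{Wro}.

\begin{assumption}\label{ass}
The operator $\epsilon_{(\bx)}^2$ on $\ccf(\R^d)$ has a self-adjoint extension $\epsilon^2\geq\mu^2$ in $L^2=L^2(\R^d)$, with $\mu>0$. Moreover $\cD(\epsilon)\subset\cD(V)$, the operator $c=V\epsilon^{-1}$ is the sum of a compact operator and one of norm less than $1$, and $1$ is not an eigenvalue of $c^*c$.
\end{assumption}

The space $\cK=\epsilon^{-1/2}L^2\oplus\epsilon^{1/2}L^2$ has the norm $\|w\|_{\cK}^2=\|\epsilon^{1/2}w_1\|^2+\|\epsilon^{-1/2}w_2\|^2$. It is a Krein space for the bounded hermitian form $[u|v]=(u_1|v_2)+(u_2|v_1)$. The operator $b$ acts as the matrix $b_{(\bx)}$ on those $w\in\cK$ for which $w_2\in L^2$ and the result lies in $\cK$. Its domain contains the test functions, and on test functions supported in a fixed compact set,
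\begin{equation}\label{eq:norm}
\|w\|_{\cK}\leq\mu^{-3/2}\|\epsilon^2w_1\|+\mu^{-1/2}\|w_2\|\leq C\|w\|_{C^2}.
\end{equation}

To define the states one needs the spectral theory of $b$. It is due to H.~Langer, B.~Najman and C.~Tretter, and rests on Langer's spectral theorem for definitizable operators (see \cite[Theorem 2.5]{BPT} for a summary of the latter). These results are purely operator-theoretic and do not involve smoothness of the potentials.

\begin{theorem}[\cite{LNT,Lan}]\label{thm:LNT}
Under Assumption \ref{ass}, $b$ is Krein self-adjoint, definitizable and regular at infinity, and it generates a strongly continuous group $\e^{\ii tb}$. It has a spectral projection $\one_{\cJ}(b)$ for each finite union of intervals $\cJ$ whose boundary avoids the finite set of singular critical points of $b$. These projections are bounded and $[\cdot|\cdot]$-symmetric, commute with $b$, and are additive and multiplicative in $\cJ$. For all sufficiently large $\Lambda>0$, the projections
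\[
\Pi_+=\one_{(\Lambda,\infty)}(b),\qquad\Pi_-=\one_{(-\infty,-\Lambda)}(b),\qquad\Pi_0=1-\Pi_+-\Pi_-
\]
have the following properties.
\begin{enumerate}
\item[(1)] $\Ran\Pi_\pm$ is a Hilbert space for $\pm[\cdot|\cdot]$, with norm equivalent to $\|\cdot\|_{\cK}$. The restriction $b_\pm$ of $b$ to it is self-adjoint, and $\pm b_\pm\geq\Lambda$.
\item[(2)] $\Ran\Pi_0\subset\cD(b)$, and the restriction $b_0$ of $b$ to it is bounded.
\end{enumerate}
\end{theorem}

All critical points and non-real eigenvalues belong to $b_0$. Of this operator we will use only that it is bounded.

\subsection{Hadamard distributions}

For a bounded operator $X$ on $\cK$, define the distribution $S[X]$ by
\[
\bra S[X],f\otimes\bar u\otimes v\ket=-\ii\int f(t)\,[u|\e^{\ii tb}Xv]\,\dd t .
\]
By Section \ref{ss:causal}, $S:=S[1]$ is the causal propagator up to the constant factor $\sigma$. For $\cJ$ as in Theorem \ref{thm:LNT}, put $S_+^{\cJ}=S[\one_{\cJ}(b)]$. This is a bi-solution. As in the Dirac case, $\ii S_+^{\cJ}$ is of positive type if $[\cdot|\one_{\cJ}(b)\,\cdot]\geq0$. The ground state corresponds to $\epsilon^2-V^2$ strictly positive and $\cJ=[0,\infty)$. The overcritical states of \cite{Wro} are obtained by deleting from $[0,\infty)$ the critical points, or small intervals around them. The next theorem covers all of these.

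\begin{theorem}\label{thm:kg}
If $[\alpha,\infty)\subset\cJ\subset[\alpha',\infty)$ for some $\alpha,\alpha'\in\R$, then $S_+^{\cJ}$ satisfies the Hadamard condition.
\end{theorem}

\begin{proof}
\emph{Plane waves.} Let $\Gamma=\mathrm{diag}(1,\omega)$ and $L_{\bk}=\epsilon_{(\bx)}^2-1+2\bk\cdot(-\ii\nabla-A)$. Then
\[
\Gamma^{-1}\e^{-\ii\bk\cdot\bx}\,b_{(\bx)}\,\e^{\ii\bk\cdot\bx}\Gamma=\omega\sigma+B_{\bk},\qquad
B_{\bk}=\begin{pmatrix}V&0\\ \omega^{-1}L_{\bk}&V\end{pmatrix}.
\]
Since $\sigma^2=1$,
\[
(b^2-\omega^2)^Nu_{\bk}=\omega^N\e^{\ii\bk\cdot\bx}\,\Gamma Q_{\bk}^N\Gamma^{-1}u,\qquad
Q_{\bk}=\sigma B_{\bk}+B_{\bk}\sigma+\omega^{-1}B_{\bk}^2 .
\]
The coefficients of $Q_{\bk}$ and all their derivatives are locally bounded, uniformly in $\bk$. So $Q_{\bk}^N\Gamma^{-1}u$ is bounded in $C^2$. In that norm $\Gamma$ costs a factor $\omega$ and the exponential a factor $\omega^2$. By (\ref{eq:norm}),
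\begin{equation}\label{eq:quasikg}
\|(b^2-\omega^2)^Nu_{\bk}\|_{\cK}\leq C\omega^{N+3}.
\end{equation}

\emph{High energies.} Take $\Lambda>|\alpha|,|\alpha'|$ as in Theorem \ref{thm:LNT}. By (\ref{eq:quasikg}), Theorem \ref{thm:shell} applies with $\cH=\Ran\Pi_\pm$, $h=b_\pm$ and $\iota=\Pi_\pm$. Hence $\wf(S[\Pi_\pm])\subset\cN^\pm$.

\emph{Bounded energies.} We claim that $S[X]$ is smooth whenever $X=\Pi_0X\Pi_0$. For $a=f\otimes\bar u\otimes v$, its localized Fourier transform is
\[
F_a(\zeta)=-\ii\,[\Pi_0u_{\bk}\,|\,G(\xi)X\Pi_0v_{-\bk'}],\qquad
G(\xi)=\int\e^{-\ii\xi t}f(t)\e^{\ii tb_0}\,\dd t .
\]
Since $b_0$ is bounded, $f(t)\e^{\ii tb_0}$ is smooth in norm, so $\|G(\xi)\|$ decays rapidly. For $\omega^2\geq2\|b_0\|^2$ we have $\|(b_0^2-\omega^2)^{-1}\|\leq2\omega^{-2}$. Then (\ref{eq:quasikg}) gives $\|\Pi_0u_{\bk}\|_{\cK}\leq C\omega^{3-N}$ for every $N$, and likewise for $v_{-\bk'}$. So $F_a$ decays rapidly in all directions, which proves the claim.

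Finally, $\one_{\cJ}(b)=\Pi_++X$ with $X=\one_{\cJ\cap[-\Lambda,\Lambda]}(b)=\Pi_0X\Pi_0$. Thus $\wf(S_+^{\cJ})=\wf(S[\Pi_+])\subset K^+$, and $S-S_+^{\cJ}-S[\Pi_-]=S[\Pi_0-X]$ is smooth. Apply Lemma \ref{lem:reduce}(2).
\end{proof}

\begin{remark}
In \cite{Wro}, $S_+^{\cJ}$ is defined with $\hat f(-b)$, taken in the Helffer--Sj\"ostrand calculus of \cite{Ger}, in place of $\int f(t)\e^{\ii tb}\,\dd t$. The two operators agree on $\Ran\one_{\cJ}(b)=\Ran\Pi_+\oplus\Ran X$. On $\Ran\Pi_+$ that calculus is the usual one for the self-adjoint operator $b_+$. On $\Ran X$ the operator $b$ is bounded with real spectrum. As $\hat f$ is entire, Stokes' theorem reduces the Helffer--Sj\"ostrand formula there to Cauchy's integral. So the distributions are the same.
\end{remark}

\section{Discussion and outlook}\label{sec:outlook}

In the Dirac case we had $M=0$, so the proof gives an estimate with no polynomial loss. For every $N$ and every product test function $a$, the localized Fourier transform of $S_\pm$ satisfies
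\[
|F_a(\zeta)|\leq C\big(1+|\xi\mp\omega|+|\xi\mp\omega'|\big)^{-N}.
\]
The potentials enter $C$ only through finitely many derivatives on $\supp u$ and $\supp v$. This explains why no condition at infinity is needed. It also allows singular potentials. Suppose that they are smooth on an open set $\Omega$, and that $h$ is any self-adjoint operator agreeing with $h_{(\bx)}$ on $\ccf(\Omega,\C^r)$. With $S$ defined as the kernel of $-\ii\e^{\ii th}$, the same proof gives Theorem \ref{thm:dirac} over $\R\times\Omega\times\Omega$. This applies, away from the origin, to every self-adjoint realization of the Dirac--Coulomb operator.

As in \cite{Wro}, the Hadamard condition was stated relative to $\wf(S)$, and we never needed to know this set. Inserting its classical description by null geodesics \cite{DH} gives Radzikowski's formula for $\wf(S_+)$.

Flatness was used in one place: the principal part has constant coefficients, so plane waves are approximate eigenvectors of $h^2$. We have not treated curved static space-times, where the test functions would also have to be localized on small scales.

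\appendix
\section{Wave front sets}\label{app}

Let $U\in\cD'(\R^p)$. A point $(z_0,\zeta_0)$ with $\zeta_0\neq0$ lies outside $\wf(U)$ if there is an $a\in\ccf(\R^p)$ with $a(z_0)\neq0$ such that the Fourier transform of $aU$ decays rapidly, that is, faster than any power of $|\zeta|$, in a conic neighbourhood of $\zeta_0$. For matrix-valued $U$ one takes the union over the entries. Product test functions in which $u$ and $v$ are scalar cut-offs times basis vectors localize each entry at any given point.

We have used two basic properties \cite[Section 8.1]{Hor}. First, $\wf(U)=\emptyset$ exactly when $U$ is smooth. Second, $\wf(U+U')\subset\wf(U)\cup\wf(U')$.

\end{document}
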